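\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\WDC}{\mathbf{WDC}}
\newcommand{\WS}{\mathbf{WS}}
\newcommand{\AMC}{\mathbf{AMC}}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Clos}{\mathrm{Clos}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Play}{\mathrm{Play}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pr}{\mathrm{pr}}

\title{Non-deterministic inductive definitions and choice}
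\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Berg derived his principle of non-deterministic inductive definitions (NID) from the presentation axiom and dependent choice for W-types, assuming in addition either separative regular universes or the extension of this choice principle to classes. We show that neither addition is needed, and that NID is valid in intensional type theory without function extensionality. We also show that dependent choice for W-types cannot be traded for W-types together with ordinary dependent choice: NID is independent of $\CZF$ with full separation, the presentation axiom, the regular extension axiom and relativised dependent choice. In particular, finitary NID does not imply full NID.
\end{abstract}

\section{Introduction}

In the constructive set theory $\CZF$ \cite{aczel78,aczelrathjen01} one cannot in general collect the prime ideals of a ring, or the points of a formal space, into a set. For many purposes it is enough that such a class be generated under unions by a set. The NID principle of van den Berg \cite{berg13} asserts this for every class of subsets described by rules of the form ``if all of these elements are present, then so is one of those''.

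The main theorem of \cite{berg13} justifies this principle from the generalised predicative point of view. It comes in two versions. Both assume the presentation axiom $\PA$ and the axiom of dependent choice for W-types, which goes back to Palmgren \cite{palmgren06} and which we abbreviate as $\WDC$. The first version \cite[Theorem 6.3]{berg13} also assumes usREA, a strong form of the regular extension axiom $\REA$. The second \cite[Theorem 6.13]{berg13} assumes instead that $\WDC$ holds for classes. From the second it follows that NID is valid under Aczel's interpretation of $\CZF$ in the extensional type theory $\mathbf{ML}_{1W}\mathbf{V}$. Our first result strengthens both versions.

\begin{quote}
{\bf Theorem A.} $\CZF+\PA+\WDC$ proves NID, and $\CZF+\PA$ proves finitary NID.
\end{quote}

At the heart of the proof is a construction which never compares two functions for equality. For this reason it also settles a question raised in the introduction of \cite{berg13}, namely what becomes of the justification without function extensionality.

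\begin{quote}
{\bf Theorem B.} NID is valid under Aczel's interpretation in the intensional version of $\mathbf{ML}_{1W}\mathbf{V}$. Neither function extensionality nor identity types are needed.
\end{quote}

Some assumption on W-types is to be expected in Theorem A, because NID provides initial algebras for polynomial functors \cite[Theorem 3.7]{berg13}. But finitary NID follows from $\PA$ alone, and also from relativised dependent choice $\RDC$ alone \cite{ains15}. So the statement one would really like to have is that full NID follows from these axioms as soon as W-types exist. This is false, even in the presence of the full separation scheme $\Sep$.

\begin{quote}
{\bf Theorem C.} If $\ZFC$ is consistent, then NID is independent of
\[ \mathbf{T}=\CZF+\Sep+\PA+\REA+\RDC. \]
More precisely, $\mathbf{T}$ proves finitary NID but not NID for rules with countable premises, and $\mathbf{T}$ together with the latter principle does not prove full NID.
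\end{quote}

That finitary NID should be weaker than full NID was suggested in \cite[Remark 7.5]{berg13}, on grounds of proof-theoretic strength. Theorem C confirms this, and shows that the gap remains after the missing inductive definitions have been supplied.

The paper is organised as follows. Section 2 recalls the principles involved. Theorems A and B are proved in Section 3, and Theorem C in Section 4. In Section 5 we discuss related work and the origin of the methods, and Section 6 lists what remains open.

\section{The NID principle}

Our background theory is $\CZF$, except where we say otherwise.

\begin{defi}[\cite{berg13}]
A \emph{rule} on a set $X$ is a pair $(a,b)$ of subsets of $X$, its \emph{premise} and its \emph{conclusion}. It is \emph{finitary} if $a$ is finitely enumerable, and \emph{countable} if $a$ is empty or a surjective image of $\omega$. Given a set $\cR$ of rules, a subclass $Y$ of $X$ is \emph{$\cR$-closed} if $b\cap Y$ is inhabited for each $(a,b)\in\cR$ with $a\subseteq Y$. The class of $\cR$-closed subsets is denoted by $\Clos_\cR(X)$. A set $G\subseteq\Clos_\cR(X)$ \emph{generates} this class if
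\[ (\forall Y\in\Clos_\cR(X))\,(\forall x\in Y)\,(\exists Z\in G)\; x\in Z\subseteq Y. \]
The \emph{NID principle} says that a generating set exists for all $X$ and $\cR$. \emph{Finitary} and \emph{countable} NID are its restrictions to finitary and to countable rules.
\end{defi}

Call a set $F\subseteq\Clos_\cR(X)$ \emph{full for $\cR$} if every $\cR$-closed set has a subset belonging to $F$.

\begin{lemm}\label{full}
Suppose that for each $x\in X$ there is a full set for $\cR_x=\cR\cup\{(\emptyset,\{x\})\}$. Then $\Clos_\cR(X)$ has a generating set.
\end{lemm}
\begin{proof}
The $\cR_x$-closed sets are the $\cR$-closed sets containing $x$. By Strong Collection there is a set $C$ which contains a full set for each $\cR_x$, and each of whose elements is full for some $\cR_x$. Then $\bigcup C$ generates.
\end{proof}

A set $A$ is a \emph{base} if all surjections onto $A$ split, and $\PA$ says that each set admits a surjection from a base. We will use the following standard facts without further comment.
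\begin{enumerate}
\item If $A$ is a base and $(\forall a\in A)(\exists y)\,\varphi(a,y)$, then there is a function $f$ with $(\forall a\in A)\,\varphi(a,f(a))$. By Strong Collection this holds for every formula $\varphi$.
\item The sets $\{0,\ldots,n-1\}$ are bases, and so are retracts of bases. If $A$ and all $B_a$ are bases, then so is $\sum_{a\in A}B_a$: split a given surjection over each $B_a$, and use 1 to choose the splittings. Hence finite sums and finite products of bases are bases.
\item Assume $\PA$, and let $(S_a)_{a\in A}$ be a family of sets indexed by a base. By 1 there is a family of bases $B_a$ with surjections $B_a\to S_a$. In particular, for bounded $\varphi$ there is a family of bases $B_a$ such that $B_a$ is inhabited if and only if $\varphi(a)$.
\end{enumerate}

For a family of sets $(B_a)_{a\in A}$, the \emph{W-type} $W(A,B)$ is the least class which contains $\sup(a,t):=(a,t)$ whenever $a\in A$ and $t$ is a function from $B_a$ into that class. It supports induction for arbitrary formulas, and definition of class functions by recursion. The axiom $\WS$, which says that all W-types are sets, follows from $\REA$ (see \cite{aczelrathjen01,bergmoerdijk14}).

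\begin{quote}
$\WDC$: If $A$ and all $B_a$ are bases, then $W=W(A,B)$ is a set. Moreover, for every set $X$ and every family of total relations $R_a\subseteq X^{B_a}\times X$ there is a map $h:W\to X$ with $(h\circ t,h(\sup(a,t)))\in R_a$ for all $\sup(a,t)\in W$.
\end{quote}

\begin{rema}
In \cite{berg13} W-types are introduced as initial algebras. This does not affect the comparison with Theorem A, because both sets of hypotheses used there make $W(A,B)$ a set. For usREA this is clear. If the choice principle holds for classes, apply it to $X=W(A,B)$ to get a homomorphism from the initial algebra to $W(A,B)$. Its image is a set, and it is closed under $\sup$ since the $B_a$ are bases. So it is all of $W(A,B)$.
\end{rema}

\section{Justification of the NID principle}

We first determine what $\WDC$ says about bases. Then we give the main construction, and apply it in set theory and in type theory.

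\subsection{Closure properties of bases}

\begin{lemm}\label{fibre}
Assume $\PA$. The fibres of a map $f:A\to C$ between bases are bases.
\end{lemm}
\begin{proof}
Fix $c_0\in C$ and take a family of bases $(E_c)_{c\in C}$ such that $E_c$ is inhabited if and only if $c=c_0$. Then
\[ \sum_{a\in A}E_{f(a)}=f^{-1}(c_0)\times E_{c_0} \]
is a base. As $E_{c_0}$ is inhabited, $f^{-1}(c_0)$ is a retract of it.
\end{proof}

\begin{lemm}\label{products}
Assume $\PA$. Let $D$ be a base such that $S^D$ is a base for every inhabited base $S$. Then $\prod_{d\in D}B_d$ is a base for every family of bases $(B_d)_{d\in D}$.
\end{lemm}
\begin{proof}
Put $S=(\sum_{d\in D}B_d)+1$. The projection $S\to D+1$ induces a map $S^D\to(D+1)^D$ between bases. Its fibre over the inclusion $D\to D+1$ is in bijection with $\prod_d B_d$, so Lemma \ref{fibre} applies.
\end{proof}

\begin{prop}\label{wdc}
Assume $\PA$, and assume that $W(A,B)$ is a set whenever $A$ and all $B_a$ are bases. Then the following are equivalent:
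\begin{enumerate}
\item $\WDC$;
\item if $S$ and $D$ are bases, then so is $S^D$;
\item if $D$ and all $B_d$ are bases, then so is $\prod_{d\in D}B_d$.
\end{enumerate}
\end{prop}
\begin{proof}
$1\Rightarrow3$. By Lemma \ref{products} it suffices to split a surjection $e:E\to S^D$, where $S$ and $D$ are bases and $S$ is inhabited. Note that $E$ is then inhabited too. Let $A=S+\{*\}$, with $B_s=\emptyset$ for $s\in S$ and $B_*=D$. On $X=S\times E$ consider the total relations
\[ R_s=\{(\emptyset,(s,z)):z\in E\},\qquad R_*=\{(v,(s,z))\in X^D\times X: e(z)=\pr_1\circ v\}, \]
and let $h:W(A,B)\to X$ be given by $\WDC$. For $u\in S^D$ define $t_u(d)=\sup(u(d),\emptyset)$. Then $\pr_1\circ h\circ t_u=u$, so $u\mapsto\pr_2(h(\sup(*,t_u)))$ is a section of $e$.

$3\Rightarrow2$ is trivial.

$2\Rightarrow1$. This is the argument of \cite[Theorem 6.2]{berg13}. Take a surjection $p:S\to X$ from a base. Since $\sum_a S^{B_a}$ is a base, there is a map $c:\sum_aS^{B_a}\to S$ with $(p\circ v,p(c(a,v)))\in R_a$. Define $g(\sup(a,t))=c(a,g\circ t)$ by recursion and put $h=p\circ g$.
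\end{proof}

\subsection{A set of strategies}

This subsection can be read in two ways. In $\CZF$, both ``type'' and ``small type'' mean set. In type theory, a small type is one in the universe, and definitions which take a pair apart are to be written out using the projections.

Suppose we are given small types $I$ and $R$, and families of small types
\[ D_r,\qquad M(r,d,i),\qquad N(r,i)\qquad\quad(r\in R,\ d\in D_r,\ i\in I). \]
One should think of $I$ as indexing elements, of $R$ as indexing rules, and of $D_r$ as indexing the premise of rule $r$. The type $M(r,d,i)$ consists of witnesses that $i$ is the $d$th member of that premise, and $N(r,i)$ of witnesses that $i$ lies in the conclusion. A subset can be presented by a family of types $(Y_i)_{i\in I}$, or by a map $\ell:T\to I$. The respective types of witnesses that it is closed are
\begin{align*}
\Cl(Y)&=\prod_{r\in R}\Big[\Big(\prod_{d\in D_r}\sum_{i\in I}M(r,d,i)\times Y_i\Big)\to\sum_{i\in I}N(r,i)\times Y_i\Big],\\
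\Cl(T,\ell)&=\prod_{r\in R}\Big[\Big(\prod_{d\in D_r}\sum_{\tau\in T}M(r,d,\ell\tau)\Big)\to\sum_{\tau\in T}N(r,\ell\tau)\Big].
\end{align*}

\begin{lemm}\label{strategies}
Suppose $W=W(R,D)$ is small. Then there are a small type $G$ and a family of small types $T_g$ with maps $\ell_g:T_g\to I$, indexed by $g\in G$, with the following property. From any family of types $Y$ and any $c\in\Cl(Y)$ one can construct an element $g\in G$ together with elements of
\[ \prod_{\tau\in T_g}Y_{\ell_g\tau}\qquad\mbox{and}\qquad\Cl(T_g,\ell_g). \]
\end{lemm}

The idea is that a tree $w\in W$ is a plan for applying rules. A strategy for $w$ responds to each application with an element of the conclusion, provided that its earlier responses have been shown to match the premise. What counts as a strategy does not depend on $Y$, and every $c\in\Cl(Y)$ determines one.

\begin{proof}
By a single recursion on $w\in W$ we define a small type $\Str(w)$, small types $\Play(w,\rho)$ for $\rho\in\Str(w)$, and elements $\out(w,\rho,p)\in I$ for $p\in\Play(w,\rho)$. Let $w=\sup(r,t)$. For $\sigma\in\prod_{d\in D_r}\Str(td)$ write
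\[ \Arg(r,t,\sigma)=\prod_{d\in D_r}\ \sum_{p\in\Play(td,\sigma d)}M(r,d,\out(td,\sigma d,p)), \]
and put
\begin{align*}
\Str(w)&=\sum_{\sigma\in\prod_d\Str(td)}\Big(\Arg(r,t,\sigma)\to\sum_{i\in I}N(r,i)\Big),\\
\Play(w,(\sigma,\gamma))&=\Arg(r,t,\sigma),\\
\out(w,(\sigma,\gamma),u)&=\pr_1(\gamma u).
\end{align*}
Now define
\[ G=\prod_{w\in W}\Str(w),\qquad T_g=\sum_{w\in W}\Play(w,gw),\qquad\ell_g(w,p)=\out(w,gw,p). \]

Suppose $c\in\Cl(Y)$. By a second recursion we define pairs $(gw,y_w)$ with
\[ gw\in\Str(w)\qquad\mbox{and}\qquad y_w\in\prod_{p\in\Play(w,gw)}Y_{\out(w,gw,p)}. \]
Let $w=\sup(r,t)$ and $\sigma=\lambda d.\,g(td)$. Given $u\in\Arg(r,t,\sigma)$, write $(p_d,m_d)$ for $ud$, and let $i_u$, $n_u$ and $z_u$ be the components of
\[ c\big(r,\ \lambda d.\,(\out(td,g(td),p_d),\,m_d,\,y_{td}(p_d))\big)\ \in\ \sum_{i\in I}N(r,i)\times Y_i. \]
We set $gw=(\sigma,\lambda u.\,(i_u,n_u))$ and $y_w=\lambda u.\,z_u$. The latter has the right type, because $\out(w,gw,u)$ computes to $i_u$. This gives $g\in G$, and $(w,p)\mapsto y_w(p)$ is the first element we had to construct.

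For the second, suppose we are given $r\in R$ and a function $d\mapsto((w_d,p_d),m_d)$ in $\prod_d\sum_{\tau\in T_g}M(r,d,\ell_g\tau)$. Put
\[ t=\lambda d.\,w_d,\qquad w=\sup(r,t),\qquad u=\lambda d.\,(p_d,m_d). \]
Then $u$ belongs to $\Arg(r,t,\lambda d.\,g(td))$, which is what $\Play(w,gw)$ computes to. So $(w,u)\in T_g$. Since $\ell_g(w,u)$ computes to $i_u$, we have $n_u\in N(r,\ell_g(w,u))$, as required.
\end{proof}

The only equations used in this proof are the computation rules for $\Pi$-, $\Sigma$- and W-types. In the type-theoretic reading the $Y_i$ need not be small.

\subsection{Proof of Theorem A}

\begin{theo}\label{thmA}
Over $\CZF+\PA$, finitary NID is provable, and $\WDC$ implies full NID.
\end{theo}
\begin{proof}
By Lemma \ref{full} it suffices to find a full set for a given set $\cR$ of rules on $X$, where either $\cR$ is finitary or $\WDC$ holds.

Choose bases $I$ and $R$ with surjections $i\mapsto x_i$ onto $X$ and $r\mapsto(a_r,b_r)$ onto $\cR$. Next, choose a family of bases $D_r$ with surjections $q_r:D_r\to a_r$. In the finitary case we take each $D_r$ of the form $\{0,\ldots,n-1\}$. In both cases:
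\begin{quote}
$W(R,D)$ is a set, and $D_r$-indexed products of bases are bases.
\end{quote}
Under $\WDC$ this follows from Proposition \ref{wdc}. In the finitary case the products are finite, and $W(R,D)$ is the union of the increasing sequence of sets $W_0=\emptyset$, $W_{n+1}=\{\sup(r,t):r\in R,\ t:D_r\to W_n\}$.

Choose a family of bases $M(r,d,i)$, inhabited if and only if $q_r(d)=x_i$, and put $N(r,i)=\{0:x_i\in b_r\}$. With $G$, $T_g$ and $\ell_g$ as in Lemma \ref{strategies}, let
\[ Z_g=\{x_{\ell_g\tau}:\tau\in T_g\},\qquad F=\{Z_g: g\in G\mbox{ and }Z_g\mbox{ is $\cR$-closed}\}. \]
Then $F$ is a set by Replacement and bounded separation. We claim that it is full.

Let $Y$ be $\cR$-closed, and choose a family of bases $Y_i$, inhabited if and only if $x_i\in Y$. The set
\[ P=\sum_{r\in R}\ \prod_{d\in D_r}\ \sum_{i\in I}M(r,d,i)\times Y_i \]
is a base. If $(r,v)\in P$, then $a_r\subseteq Y$, and hence $\sum_iN(r,i)\times Y_i$ is inhabited. So choice over $P$ provides an element of $\Cl(Y)$. Let $g$ be the element of $G$ obtained from it by the lemma. Each $Y_{\ell_g\tau}$ is inhabited, so $Z_g\subseteq Y$.

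It remains to see that $Z_g$ is closed. If $a_r\subseteq Z_g$, then $\sum_{\tau}M(r,d,\ell_g\tau)$ is inhabited for each $d\in D_r$. As $D_r$ is a base, the product of these sets is inhabited. The element of $\Cl(T_g,\ell_g)$ now yields a $\tau\in T_g$ with $x_{\ell_g\tau}\in b_r$.
\end{proof}

Combining this with Proposition \ref{wdc}, we get a version which mentions no form of dependent choice.

\begin{coro}
In $\CZF+\PA+\WS$, if bases are closed under exponentials, then NID holds.
\end{coro}

\subsection{Proof of Theorem B}

Here we work in intensional Martin-L\"of type theory with $\Pi$, $\Sigma$, $+$, finite types and natural numbers, a universe closed under these and under W-types, and the type $V$ of iterative sets over that universe. As usual, the elimination rules apply to arbitrary families of types.

We recall what we need from \cite{aczel78}; none of it involves identity types. An element $\alpha\in V$ is given by a small type $\bar\alpha$ and a map $\tilde\alpha:\bar\alpha\to V$. Each formula $\varphi$ is interpreted as a type $\|\varphi\|$, following propositions-as-types, and $\|\alpha=\beta\|$ and $\|\alpha\in\beta\|$ are small. All theorems of $\CZF$ are valid, meaning that their interpretations are inhabited. Finally, $\|(\forall x\in\alpha)\varphi(x)\|$ and $\|(\exists x\in\alpha)\varphi(x)\|$ are logically equivalent to the product and the sum of the types $\|\varphi(\tilde\alpha i)\|$ over $i\in\bar\alpha$.

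We prove a little more than Theorem B, which is the case where $\varphi(x,u)$ is $x\in u$.

\begin{theo}
For each formula $\varphi(x,u)$ the following is valid. For every set $\cR$ of rules on a set $X$ there is a set $H\subseteq\Clos_\cR(X)$ such that each $\cR$-closed class of the form $Y^u=\{x\in X:\varphi(x,u)\}$ is a union of elements of $H$.
\end{theo}
\begin{proof}
The proof of Lemma \ref{full} applies equally to the classes $Y^u$. So it suffices to validate the existence of a set $F\subseteq\Clos_\cR(X)$ such that every closed $Y^u$ includes a member of $F$.

Let $X,\cR\in V$, and suppose we have a proof that $\cR$ is a set of rules on $X$. Put $I=\bar X$, $x_i=\tilde Xi$ and $R=\bar\cR$. From the given proof we extract, as functions of $r\in R$, elements $a_r,b_r\in V$ together with proofs of $\tilde\cR r=(a_r,b_r)$ and $a_r,b_r\subseteq X$. Apply Lemma \ref{strategies} to
\[ D_r=\bar a_r,\qquad M(r,d,i)=\|\tilde a_rd=x_i\|,\qquad N(r,i)=\|x_i\in b_r\|. \]
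Let $Z_g\in V$ be given by the small type $T_g$ and the map $\tau\mapsto x_{\ell_g\tau}$. Let $F_0\in V$ be given by $G$ and $g\mapsto Z_g$. By bounded separation, the members of $F_0$ which are $\cR$-closed form a set $F$.

Suppose we have $u\in V$ and a proof that $Y^u$ is closed, and put $Y_i=\|\varphi(x_i,u)\|$. An element of $\prod_d\sum_iM(r,d,i)\times Y_i$ gives a proof of $a_r\subseteq Y^u$. From this we get a proof that $b_r\cap Y^u$ is inhabited, and hence an element of $\sum_iN(r,i)\times Y_i$. So we have an element of $\Cl(Y)$. The lemma returns $g\in G$ and two further elements. The first gives a proof of $Z_g\subseteq Y^u$, and the second a proof that $Z_g$ is $\cR$-closed.
\end{proof}

\section{Independence of the NID principle}

In this section we work in $\ZFC$. Fix an infinite regular cardinal $\kappa$ and put $\lambda=\kappa^+$. We will build a Kripke model of $\mathbf{T}$ in which NID holds for premises of size less than $\kappa$ and fails for premises of size $\kappa$.

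Let $L$ be an ordered field of cardinality $\kappa$ which contains a strictly increasing sequence of length $\kappa$. Such a field exists by the compactness and L\"owenheim--Skolem theorems. The main case is $\kappa=\omega$, $\lambda=\omega_1$ and $L=\mathbb{Q}$.

Every set in the model will have a level in $L$. Making a choice may raise the level, but the increase can be kept as small as we like. This leaves room for any number of simultaneous choices and for $\kappa$ successive ones, but not for $\lambda$ successive ones.

\subsection{The model}

\begin{lemm}\label{embed}
Every ordinal $\alpha<\lambda$ embeds into every interval $(s,t)$ of $L$ with $s<t$.
\end{lemm}
\begin{proof}
Using $x\mapsto x/(1+|x|)$ and an affine map one embeds $L$ into $(s,t)$. So $(s,t)$ contains a strictly increasing sequence $(x_i)_{i<\kappa}$, which settles the case $\alpha\leq\kappa$. An ordinal $\alpha$ with $\kappa<\alpha<\lambda$ is an ordered sum $\sum_{i<\mu}\alpha_i$ with $\mu\leq\kappa$ and all $\alpha_i<\alpha$. By induction we can embed $\alpha_i$ into $(x_i,x_{i+1})$.
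\end{proof}

\begin{defi}
A \emph{row} is a function $f:\lambda\to L\cup\{-\infty,\infty\}$ of one of two kinds:
\begin{enumerate}
\item the constant function $-\infty$, called the \emph{blank} row;
\item a function which, for some $\alpha<\lambda$ called its \emph{length}, maps $\alpha$ strictly increasingly onto a subset of $L$ that is bounded above, and has value $\infty$ from $\alpha$ onwards.
\end{enumerate}
A \emph{node} is a sequence $k=(k_n)_{n\in\omega}$ of rows, all but finitely many of them blank. The set $K$ of nodes is ordered pointwise. For $s\in L$, we let $K_s$ consist of the nodes all of whose values in $L$ are $\leq s$.
\end{defi}

The pointwise maximum of two rows is a row. So $K$ has binary joins $k\vee l$, and it has a least element $o$, all of whose rows are blank. Each $K_s$ contains $o$ and is closed under joins, and $K=\bigcup_sK_s$.

Let $\cN_s$ be the least class containing every subset of $\cN_s\times K_s$. A \emph{name} is an element of $\cN=\bigcup_s\cN_s$. We say that the elements of $K_s$ and $\cN_s$ \emph{have level $s$}. What has level $s$ also has every higher level, so finitely many nodes and names always have a common level. For atomic formulas, forcing is defined by recursion on names:
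\begin{align*}
k\Vdash x\in y\quad&\mbox{iff}\quad k\Vdash x=z\mbox{ for some }(z,p)\in y\mbox{ with }p\leq k,\\
k\Vdash x=y\quad&\mbox{iff}\quad k\vee p\Vdash z\in y\mbox{ for all }(z,p)\in x,\mbox{ and}\\
&\phantom{\mbox{iff}}\quad k\vee p\Vdash z\in x\mbox{ for all }(z,p)\in y.
\end{align*}
It is extended to all formulas by Kripke's clauses, with larger nodes counting as later and with the quantifiers ranging over $\cN$ at every node.

The atomic clauses are those of the Heyting-valued universe \cite{grayson79} over the upward closed subsets of $K$, with $p$ standing for $\{k:k\geq p\}$. The usual inductions show that forcing is monotone, and that intuitionistic logic, the equality axioms and Extensionality are forced. For bounded quantifiers one has
\begin{align*}
k\Vdash(\forall x\in a)\,\varphi(x)\quad&\mbox{iff}\quad k\vee p\Vdash\varphi(z)\mbox{ for all }(z,p)\in a,\\
k\Vdash(\exists x\in a)\,\varphi(x)\quad&\mbox{iff}\quad k\Vdash\varphi(z)\mbox{ for some }(z,p)\in a\mbox{ with }p\leq k.
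\end{align*}

The canonical names $\check a=\{(\check b,o):b\in a\}$ have every level, and $k\Vdash\check a=\check b$ if and only if $a=b$. The name $\{(x,o),(y,o)\}$ denotes the unordered pair of $x$ and $y$, and by iterating we get a name $\langle x,y\rangle$ for the ordered pair. If the names $y_j$ and nodes $p_j$ $(j\in J)$ have a common level, then
\begin{equation}\label{function}
\{(\langle\check\jmath,y_j\rangle,p_j):j\in J\}
\end{equation}
is a name of that level. It is forced to be a function with domain $\{(\check\jmath,p_j):j\in J\}$, and $p_j$ forces its value at $\check\jmath$ to be $y_j$.

An order automorphism $\pi$ of $L$, extended to fix $\pm\infty$, acts on $K$ by composition, and on names by $\pi a=\{(\pi z,\pi p):(z,p)\in a\}$. It is an automorphism of $K$, takes level $s$ to level $\pi s$, and fixes canonical names. By induction,
\[ k\Vdash\varphi(a_1,\ldots,a_n)\quad\mbox{iff}\quad\pi k\Vdash\varphi(\pi a_1,\ldots,\pi a_n). \]
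If $\pi$ fixes all $x\leq s$, then it fixes all nodes and names of level $s$.

\begin{lemm}\label{compress}
Let $s<t$ in $L$.
\begin{enumerate}
\item For each $u\in L$ there is an order automorphism $\pi$ of $L$ which fixes all $x\leq s$ and satisfies $\pi u\leq t$ and $\pi x\leq x$ for all $x$.
\item Suppose $k\Vdash\varphi(y)$, where all parameters other than $y$ have level $s$. Then there are a node $k'\leq k$ and a name $y'$, both of level $t$, such that $k'\Vdash\varphi(y')$ and $k'\geq p$ for all $p\in K_s$ with $p\leq k$. In particular, $k'=k$ if $k$ has level $s$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. If $u\leq t$, take the identity. Otherwise put $\pi x=s+\frac{t-s}{u-s}(x-s)$ for $x>s$.

2. Apply 1 to a common level $u$ of $k$ and $y$, and take $k'=\pi k$ and $y'=\pi y$. If $p\in K_s$ and $p\leq k$, then $p=\pi p\leq\pi k$.
\end{proof}

\subsection{Verification of the axioms}

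Recall that $\REA$ says that each set is included in a \emph{regular} set. This is an inhabited transitive set $U$ such that for every $a\in U$ and every total relation $R$ from $a$ to $U$ there is a $b\in U$ with $(\forall x\in a)(\exists y\in b)\,R(x,y)$ and $(\forall y\in b)(\exists x\in a)\,R(x,y)$.

\begin{prop}\label{axioms}
Every node forces all axioms of $\mathbf{T}$.
\end{prop}
\begin{proof}
We have dealt with Extensionality and Pairing. The union of $a$ is denoted by $\{(z,p\vee q):(y,p)\in a,\ (z,q)\in y\}$, Infinity is witnessed by $\check\omega$, and Set Induction follows by induction on names. In the remaining cases, $s$ is a common level of the node $k$ and the parameters under consideration, and $t=s+1$.

\emph{Full separation.} Given $a$ and $\varphi$, let
\[ b=\{(z,q): q\in K_t,\ q\Vdash\varphi(z),\mbox{ and }(z,p)\in a\mbox{ for some }p\leq q\}. \]
It is forced that all elements of $b$ lie in $a$ and satisfy $\varphi$. Conversely, suppose $l\Vdash x\in a\wedge\varphi(x)$. Then $l\Vdash x=z\wedge\varphi(z)$ for some $(z,p)\in a$ with $p\leq l$. Lemma \ref{compress} gives $q\in K_t$ with $p\leq q\leq l$ and $q\Vdash\varphi(z)$. So $(z,q)\in b$ and $l\Vdash x\in b$.

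For the next three axioms we use the following observation. Let $f$ be a function on $a$ whose values are names of a common level, and put $a[f]=\{(f(z,p),p):(z,p)\in a\}$. If
\begin{equation}\label{witness}
k\vee p\Vdash\varphi(z,f(z,p))\quad\mbox{for all }(z,p)\in a,
\end{equation}
then $k$ forces both $(\forall x\in a)(\exists y\in a[f])\,\varphi(x,y)$ and $(\forall y\in a[f])(\exists x\in a)\,\varphi(x,y)$.

\emph{Strong Collection.} Suppose $k\Vdash(\forall x\in a)(\exists y)\,\varphi(x,y)$. For $(z,p)\in a$ the node $k\vee p$ has level $s$. So by Lemma \ref{compress} it forces $\varphi(z,y)$ for some $y$ of level $t$. Choosing such witnesses gives $f:a\to\cN_t$ satisfying (\ref{witness}).

\emph{Subset Collection.} Given $a$ and $b$, put $c=\{(a[f],o): f:a\to\dom(b)\}$. Whenever a node forces $(\forall x\in a)(\exists y\in b)\,\varphi(x,y)$, with any further parameters in $\varphi$, there is an $f:a\to\dom(b)$ satisfying (\ref{witness}) at that node. So $c$ is as required.

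\emph{Regular extension.} Given $a$, take a regular cardinal $\theta$ such that $a$ and $K$ belong to $H_\theta$, the set of sets of hereditary cardinality less than $\theta$. Put $Q=\cN_s\cap H_\theta$ and $U=Q\times\{o\}$. We have $a\in Q$, and $\dom(b)\subseteq Q$ for all $b\in Q$. So $U$ is forced to be transitive and to have $a$ as an element. Suppose $b\in Q$ and some node forces $(\forall x\in b)(\exists y\in U)\,\varphi(x,y)$. Then there is an $f:b\to Q$ satisfying (\ref{witness}) for $b$ at that node, and $b[f]\in Q$ because $\theta$ is regular. So $U$ is forced to be regular.

\emph{Presentation.} Write a given name $a$ as $\{(z_j,p_j):j\in J\}$ and put $B=\{(\check\jmath,p_j):j\in J\}$. Taking $y_j=z_j$ in (\ref{function}) gives a surjection from $B$ onto $a$. Suppose $l$ forces that $e:E\to B$ is a surjection. For each $j$ choose $y_j\in\dom(E)$ with $l\vee p_j\Vdash y_j\in E\wedge e(y_j)=\check\jmath$. The $y_j$ have the level of $E$, and $l$ forces that (\ref{function}) is a section of $e$. So $B$ is forced to be a base.

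\emph{Relativised dependent choice.} Suppose $k$ forces $\varphi(y_0)$ and
\[ (\forall x)\,\big(\varphi(x)\to(\exists y)\,(\varphi(y)\wedge\psi(x,y))\big). \]
Fix $s=s_0<s_1<\cdots<t$. By Lemma \ref{compress} we can successively choose names $y_{n+1}$ of level $s_{n+1}$ with $k\Vdash\varphi(y_{n+1})\wedge\psi(y_n,y_{n+1})$. All of them have level $t$. So (\ref{function}), with $J=\omega$ and $p_j=o$, names the required sequence.
\end{proof}

\subsection{Failure of NID}

We use rules which describe a strictly increasing $\lambda$-sequence of cuts in $L$. Let $X=(\lambda\times L)\cup\{*\}$. For $A\subseteq L$ write $A^>$ for the set of strict upper bounds of $A$. The \emph{start rules} are
\[ \big(\{*\},\ \{\xi\}\times L\big)\qquad(\xi<\lambda), \]
and the \emph{step rules} are
\[ \big(\{\xi\}\times A,\ \{\eta\}\times A^>\big)\qquad(\xi<\eta<\lambda,\ A\subseteq L\mbox{ non-empty and bounded above}). \]
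Every premise is a surjective image of $\kappa$.

\begin{theo}\label{failure}
No node forces NID for rules whose premises are surjective images of $\check\kappa$. Hence the negation of this principle holds in the model.
\end{theo}
\begin{proof}
Let $k$ be a node, and fix $n$ such that $k_n$ is blank. Consider the name
\[ \cR=\{(\check r,o):r\mbox{ a step rule}\}\cup\{(\check r,p):r\mbox{ a start rule},\ p\in K_0,\ p_n\mbox{ not blank}\}. \]
It is forced to be a set of rules on $\check X$ whose premises are images of $\check\kappa$. If $l_n$ is not blank, then Lemma \ref{compress}.1 provides a node $\pi l\leq l$ in $K_0$ whose $n$th row is not blank. So the start rules are in force exactly at the nodes whose $n$th row is not blank.

For a name $Z$ write $Z(l)=\{x\in X:l\Vdash\check x\in Z\}$. Suppose $k\Vdash Z\subseteq\check X$. Then $k$ forces that $Z$ is $\cR$-closed if and only if for each $l\geq k$ the set $Z(l)$ is closed under the step rules and, if $l_n$ is not blank, under the start rules.

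Assume for a contradiction that $k$ forces that $G$ generates $\Clos_\cR(\check X)$. Let $s$ be a common level of $k$ and $G$, and put $t=s+1$.

\medskip
\emph{A closed set of higher level.} Let $Y$ be the name consisting of $(\check *,o)$ and all pairs $(\check x,p)$ with $x=(\xi,q)\in\lambda\times L$ and $p\in K_{t+1}$ such that $p_n(\xi)\geq q$ or $p_n(\xi)>t$. We claim that for every node $l$,
\begin{equation}\label{Y}
Y(l)=\{*\}\cup\{(\xi,q): l_n(\xi)\geq q\mbox{ or }l_n(\xi)>t\}.
\end{equation}
The inclusion from left to right is clear. For the converse, use Lemma \ref{compress}.1 to find $\pi$ fixing all $x\leq t$ with $\pi l\leq l$ and $\pi l\in K_{t+1}$. Values $\leq t$ are unchanged by $\pi$ and values $>t$ remain $>t$. So $\pi l$ satisfies the condition for $(\xi,q)$ whenever $l$ does.

If $l_n$ is not blank, then $l_n(\xi)\neq-\infty$ for all $\xi$, so $Y(l)$ is closed under the start rules. Now consider a step rule, given by $\xi<\eta$ and $A$, and suppose $\{\xi\}\times A\subseteq Y(l)$. As $A$ is non-empty, $l_n$ is not blank. If $l_n(\eta)>t$, then $\{\eta\}\times L\subseteq Y(l)$, and $A^>$ is non-empty because $A$ is bounded above. Otherwise $l_n(\xi)<l_n(\eta)\leq t$. Then $l_n(\xi)$ is an upper bound of $A$ by (\ref{Y}), and $q=l_n(\eta)$ satisfies $q\in A^>$ and $(\eta,q)\in Y(l)$.

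So $k$ forces that $Y$ is a closed set containing $\check *$. By our assumption there is a $Z\in\dom(G)$ such that $k$ forces that $Z$ is closed and $\check *\in Z\subseteq Y$. This name $Z$ has level $s$.

\medskip
\emph{An increasing sequence of length $\lambda$.} For $0<\alpha<\lambda$, use Lemma \ref{embed} to choose a row of length $\alpha$ whose values in $L$ lie in $(s,t)$. Let $k^\alpha\geq k$ be the result of replacing the $n$th row of $k$ by this row. For $\xi<\lambda$ put
\[ A^\alpha_\xi=\{q\in L:(\xi,q)\in Z(k^\alpha)\}. \]
These sets have three properties.
\begin{enumerate}
\item[(a)] \emph{$A^\alpha_\xi$ is non-empty.} This holds by the start rules.

\item[(b)] \emph{If $\xi<\alpha$ and $\xi<\eta<\lambda$, then $A^\alpha_\eta$ meets $(A^\alpha_\xi)^>$.} Indeed, $k^\alpha_n(\xi)<t$ and $Z(k^\alpha)\subseteq Y(k^\alpha)$, so $A^\alpha_\xi$ is bounded above by (\ref{Y}). Hence there is a step rule with premise $\{\xi\}\times A^\alpha_\xi$ and conclusion $\{\eta\}\times(A^\alpha_\xi)^>$, and $Z(k^\alpha)$ is closed under it.

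\item[(c)] \emph{If $\alpha<\beta$, then $A^\beta_\xi\subseteq A^\alpha_\xi$.} Since $s<k^\alpha_n(0)$, Lemma \ref{compress}.1 gives $\pi$ fixing all $x\leq s$ with $\pi t\leq k^\alpha_n(0)$. For $\zeta<\beta$ we have $\pi(k^\beta_n(\zeta))<\pi t\leq k^\alpha_n(\zeta)$. For $\zeta\geq\beta$ both $k^\beta_n(\zeta)$ and $k^\alpha_n(\zeta)$ are $\infty$. The other rows are those of $k$, and $\pi$ fixes them. So $\pi k^\beta\leq k^\alpha$. As $\pi$ fixes $Z$, we get $Z(k^\beta)=Z(\pi k^\beta)\subseteq Z(k^\alpha)$.
\end{enumerate}
Since $|L|<\lambda$ and $\lambda$ is regular, (c) implies that for fixed $\xi$ the set $A^\alpha_\xi$ has a constant value $A_\xi$ for all sufficiently large $\alpha$. By (b), $A_\eta$ meets $A_\xi^>$ whenever $\xi<\eta$.

Choose $q_\xi\in A_{\xi+1}\cap A_\xi^>$ for each $\xi<\lambda$. If $\xi<\eta$, then $A_\eta$ has an element $\geq q_\xi$, namely $q_\xi$ itself if $\eta=\xi+1$, and an element of $A_{\xi+1}^>$ otherwise. Hence $q_\eta>q_\xi$. So $\xi\mapsto q_\xi$ is an injection of $\lambda$ into $L$, which is impossible.
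\end{proof}

\subsection{Rules with smaller premises}

The size of the premises in Theorem \ref{failure} cannot be lowered.

\begin{prop}\label{small}
Every node forces NID for sets of rules in which each premise is a surjective image of some element of $\check\kappa$.
\end{prop}
\begin{proof}
Suppose $k$ forces that $\cR$ is such a set of rules on $X$, where $k$, $X$ and $\cR$ have level $s$. Lemma \ref{full} holds in the model, so it is enough to find a full set. Let
\[ F_0=\{(Z,o):Z\subseteq\dom(X)\times K_{s+1}\}. \]
We show that $k$ forces that the closed subsets of $X$ belonging to $F_0$ form a full set.

Suppose $l\geq k$ forces that $Y$ is a closed subset of $X$. Take a strictly increasing sequence $(s_\alpha)_{\alpha<\kappa}$ in $(s,s+1)$, and put
\[ Z_\alpha=\{(x,q)\in\dom(X)\times K_{s_\alpha}: l\vee q\Vdash x\in Y\},\qquad Z=\bigcup_{\alpha<\kappa}Z_\alpha. \]
The names $Z_\alpha$ increase with $\alpha$, and $l$ forces $Z\in F_0$ and $Z\subseteq Y$.

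To see that $l$ forces $Z$ to be closed, let $(r,p)\in\cR$, and suppose $m\geq l\vee p$ forces that the premise of $r$ is included in $Z$. There are $\mu<\kappa$ and a name $e$ such that $m$ forces $e$ to be a surjection from $\check\mu$ onto this premise. For each $j<\mu$ there is an $\alpha<\kappa$ with $m\Vdash e(\check\jmath)\in Z_\alpha$. As $\kappa$ is regular, one $\alpha$ works for all $j$. So $m$ forces that the premise of $r$ is included in $Z_\alpha$.

The parameters $r$ and $Z_\alpha$ of this last statement have level $s_\alpha$. By Lemma \ref{compress} it is forced by a node $m'$ of level $s_{\alpha+1}$ with $p\leq m'\leq m$. Then $l\vee m'$ forces that $r\in\cR$ and that the premise of $r$ is included in $Y$. So for some $x\in\dom(X)$ it forces that $x$ lies in $Y$ and in the conclusion of $r$. Therefore $(x,m')\in Z_{\alpha+1}$. Since $m\geq l\vee m'$, the node $m$ forces that $x$ lies in $Z$ and in the conclusion of $r$.
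\end{proof}

\begin{proof}[Proof of Theorem C]
Both $\mathbf{T}$ and NID are provable in $\ZFC$, so $\mathbf{T}$ does not refute NID. It proves finitary NID by Theorem \ref{thmA}. For $\kappa=\omega$, Proposition \ref{axioms} and Theorem \ref{failure} give a model of $\mathbf{T}$ in which countable NID is false. For $\kappa=\omega_1$ they give a model of $\mathbf{T}$ in which NID is false, and countable NID holds there by Proposition \ref{small}.
\end{proof}

The axiom of multiple choice $\AMC$ follows from $\PA$, and $\WS$ follows from $\REA$ (see \cite{bergmoerdijk14}). So we also have:

\begin{coro}
If $\ZFC$ is consistent, then finitary NID does not imply full NID over $\CZF+\REA$, nor over $\CZF+\WS+\AMC$.
\end{coro}

\section{Comparison with related work}

The proofs in \cite{berg13} build on ideas of Aczel \cite{aczel06} and Ishihara. They first construct a set of subsets of $X$ with strong closure properties, and then apply $\WDC$ inside it. It is the first step which calls for universes or for choice over classes. Lemma \ref{strategies} avoids that step, because the strategies are defined by a recursion which involves no choices. That bases have good closure properties under the extensional interpretation is due to Aczel \cite{aczel82,aczel86}. We claim no originality for the elementary Lemma \ref{fibre}; the point of Section 3.1 is that the closure properties can be recovered from $\WDC$.

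The other work on NID known to us concerns its finitary fragments. Aczel, Ishihara, Nemoto and Sangu \cite{ains15} derived their set generation axiom from $\RDC$, and this axiom is equivalent to finitary NID \cite[Theorem 7.3]{berg13}. Ishihara and Nemoto \cite{ishiharanemoto16} showed that NID for empty premises is equivalent to Fullness. Hirata, Ishihara, Kawai and Nemoto \cite{hikn19} found several equivalents of finitary NID, and proved that it reduces to premises with at most two elements. Theorem \ref{failure} and Proposition \ref{small} show that, in contrast, the size of infinite premises does matter.

Kripke models of $\CZF+\Sep$ without Power Set were constructed by Lubarsky \cite{lubarsky05}. Moving a witness into a prescribed support by an automorphism, as in Lemma \ref{compress}, is a familiar method for permutation models; see Karagila and Schilhan \cite{karagilaschilhan} and Zapletal \cite{zapletal} for general treatments. What matters in addition here is that the automorphism moves nodes downwards in the Kripke order. This is how we obtain Separation with names built from single nodes, and such names are what makes $\PA$ true. For $L=\mathbb{Q}$, the rows which are not blank are the elements of Kurepa's tree of bounded well-ordered sets of rationals, though we order them differently.

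\section{Conclusion and open questions}

Of the three hypotheses in \cite[Theorem 6.3]{berg13}, usREA can simply be omitted. On the other hand, in the resulting theorem $\WDC$ cannot be replaced by $\REA$, $\RDC$ and $\Sep$ together. We have not been able to decide whether one can omit $\WDC$ and keep usREA, that is, whether $\CZF+\PA+\mathrm{usREA}$ proves NID, with or without $\RDC$. Proposition \ref{axioms} provides regular sets, but it does not provide the separative ones which usREA asks for.

Our models are built in $\ZFC$, and we have not tried to find the weakest metatheory in which Theorem C can be proved. Nor have we addressed the question from \cite{berg13} whether NID is preserved by sheaf and realizability constructions.

\end{document}
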